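# The filtration of multifractional Brownian motion: innovation, Wiener integrals and determinism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multifractional Brownian motion (mBm) is obtained from fractional Brownian motion by letting the Hurst parameter be a function $h$ of time. White noise theory provides it with a stochastic calculus, but that calculus does not say what the past of the process reveals about its future. We show that this depends on whether $h$ has $h(t)+1/2$ derivatives in $L^2$ near $t$.

If this condition holds at every point of $[0,T]$, then mBm is a Volterra transform of a Brownian motion generating the same filtration, and its Cameron–Martin space is a Sobolev space of variable order. We deduce a description of the Wiener integrands, a Girsanov theorem, strong local nondeterminism and conditional full support. If the condition fails at every point of an interval, and only then, each piece of the path over that interval determines the entire white noise. Among $C^1$ functions, the first case always occurs when $h\le 1/2$, and the second is generic where $h>1/2$.

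## 1. Background and Motivations

Much of the stochastic analysis of fractional Brownian motion (fBm) rests on the representation

$$B^{(H)}(t)=\int_0^t K_H(t,u)\,d\beta(u),$$

where $\beta$ is a Brownian motion with the same filtration as $B^{(H)}$ [8, 17]. It yields the Cameron–Martin space, the prediction formula, the Girsanov theorem and conditional full support [11]. It is also the starting point of the Malliavin calculus of [1]. In addition, the Wiener integrands of fBm form a Sobolev space [14], and fBm is strongly locally nondeterministic [19].

Multifractional Brownian motion [4, 18] allows the regularity to vary in time. Up to normalization, its harmonizable version is

$$B^{(h)}(t)=\int_{\mathbb R}\frac{e^{it\xi}-1}{|\xi|^{h(t)+1/2}}\,\widetilde W(d\xi),$$

where $h:\mathbb R\to(0,1)$ is continuous. Lebovits and Lévy-Véhel [16] built a Wick–Itô calculus for this process when $h$ is $C^1$. Their construction involves no filtration. They ask which functions have a Wiener integral [16, Section 4.2], and they list the link with Malliavin calculus and the passage to higher dimension among the next problems.

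Where adaptedness is needed, the usual course is to replace mBm by another process, which is of Volterra type by definition [7, 12]. The various versions of mBm have different laws [23], so those results do not transfer. For $B^{(h)}$ itself, local nondeterminism in Berman's sense, which involves a fixed number of conditioning times, is known under Hölder or Lipschitz assumptions on $h$ [2, 6]. Operators of variable order have been used to define multifractional fields and to study their spectra [4, 15, 20]. It is also known that irregularities of $h$ show in the local regularity of the paths [3]. We know of no earlier description of the filtration of $B^{(h)}$ for non-constant $h$.

Call $x_0$ a *regular point* of $h$ if, for some $\varepsilon>0$,

$$\int_{x_0-\varepsilon}^{x_0+\varepsilon}\int_0^{\varepsilon}\frac{|h(x+r)-2h(x)+h(x-r)|^2}{r^{2h(x)+2}}\,dr\,dx<\infty. \tag{1.1}$$

We prove the following two statements.

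* **Innovation (Theorems 4.1 and 5.1).** If every point of $[0,T]$ is regular, then $B^{(h)}(t)=\int_0^tK(t,u)\,d\beta(u)$ for a Brownian motion $\beta$ with the same filtration as $B^{(h)}$. The Cameron–Martin space is the Sobolev space of order $h(\cdot)+1/2$. All the properties of fBm recalled above then have counterparts for mBm.
* **Determinism (Theorem 6.1).** An open interval contains no regular point if and only if the path of $B^{(h)}$ on each of its open subintervals determines the whole white noise.

The second case occurs under the hypotheses of [16]. For instance,

$$h(t)=\frac34+\frac1{10}\sum_{n\ge1}\frac{\sin(2^nt)}{n^2\,2^n} \tag{1.2}$$

is $C^1$ with bounded derivative. Yet the corresponding mBm can be predicted without error, for all times, from its values on $[0,\varepsilon]$. It has no Volterra representation at all. The standard assumption that $h$ is Hölder of order greater than $\sup h$ does not prevent this, because the relevant order is $h+1/2$.

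The proofs use several classical ideas. Lemma 3.1 is an elementary form of Bony's paralinearization [5]. That derivatives and integrals of variable order are inverse up to a compact error goes back to Samko [21]. The passage from a covariance to an innovation uses the factorization of Gohberg–Krein and Hitsuda [10, 13]. Lemma 4.2, where the frequency is made to turn around the origin, is in the spirit of antilocality and entanglement for fractional operators [9, 22].

Section 2 fixes the setting. Section 3 compares mBm locally with a causal fractional integral of variable order. Section 4 identifies the Cameron–Martin space and the Wiener integrands, and Section 5 constructs the innovation. Section 6 treats determinism, including in higher dimension, and Section 7 gives examples. Two lemmas on Fourier multipliers are proved in the appendix.

## 2. Preliminaries

### 2.1 White noise and the fractional field

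Let $\langle\cdot,w\rangle$, $w\in L^2=L^2(\mathbb R)$, be white noise, and let $\mathcal G$ be the $\sigma$-field it generates. All $\sigma$-fields are completed. We write $\|w\|$ for the $L^2$ norm, $\widehat w(\xi)=\int e^{-ix\xi}w(x)dx$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The Fourier multiplier with symbol $p$ is $p(D)$, and $W^b$ is the $L^2$ Sobolev space of order $b$. Function spaces are complexified when convenient. We set

$$\nabla_rf(x)=f(x+r)-f(x),\qquad \Delta_rf=\nabla_rf+\nabla_{-r}f.$$

Throughout, $h$ is continuous and $s=h+1/2$. Only bounded time intervals matter, so we may assume that $s$ takes its values in a compact subset of $(1/2,3/2)$. On the strip $1/2<\operatorname{Re}z<3/2$, put

$$\kappa(z)=\big(\Gamma(2z)\sin\pi(z-\tfrac12)\big)^{1/2},\qquad p_z(\xi)=\frac{|\xi|^{1-z}}{i\xi}.$$

The function $\kappa$ is holomorphic and has no zero there. As in [16], normalized mBm is $B^{(h)}(t)=\langle\cdot,e_t\rangle$, where $e_t=M_{h(t)}\mathbf 1_{[0,t]}$ and $M_H=\kappa(H+\frac12)|D|^{1/2-H}$. Define

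$$F_w(t,z)=\frac{\kappa(z)}{2\pi}\int_{\mathbb R}(e^{it\xi}-1)\,p_z(\xi)\,\widehat w(\xi)\,d\xi,\qquad Pw(t)=F_w(t,s(t)).$$

By Plancherel's formula, $Pw(t)=\int e_t\,w$. The function $F_w$ is continuous, holomorphic in $z$, and real when $w$ and $z$ are real. For $I$ bounded, $|r|<1$ and $z$ in a compact subset of the strip, we have $|F_w|\le C\|w\|$ on $I$ and

$$\sup_I|\nabla_rF_w(\cdot,z)|\le C|r|^{\operatorname{Re}z-1/2}\|w\|,\qquad \|\nabla_rF_w(\cdot,z)\|_{L^2(I)}\le C|r|^{\min(\operatorname{Re}z,1)}\|w\|. \tag{2.1}$$

The first bound is the Cauchy–Schwarz inequality. For the second, the frequencies $|\xi|\le1$ contribute a Lipschitz function, and Plancherel's formula handles the others.

For an interval $I$, let $\mathcal N_I\subset L^2$ be the closed span of $\{e_t:t\in I\}$, and let $\Pi_I$ be the orthogonal projection on it. Then

$$w\perp\mathcal N_I\iff Pw=0\text{ on }I. \tag{2.2}$$

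The Cameron–Martin space of $B^{(h)}$ on $I$ consists of the functions $Pw|_I$, with norm $\|\Pi_Iw\|$.

We write $A\equiv A'$ when $A-A'$ is a Hilbert–Schmidt (HS) operator. We often use the fact that an operator $A$ is HS if $|Aw(y)|\le k(y)\|w\|$ for a square integrable function $k$.

### 2.2 Sobolev spaces of variable order

Let $\mathbb K=L^2((0,1),dr/r)$ and $\mathcal T=L^2(\mathbb R;\mathbb K)$.

**Definition 2.1.** Put $\mathcal Af(x,r)=r^{-s(x)}\Delta_rf(x)$. The Hilbert space $\mathbb W$ consists of the $f\in L^2$ with $\mathcal Af\in\mathcal T$, with the graph norm. A continuous function $f$ has *finite energy at $x_0$* if $\mathcal Af$ is square integrable for $dx\,dr/r$ on $(x_0-\varepsilon,x_0+\varepsilon)\times(0,\varepsilon)$ for some $\varepsilon>0$.

For a compact interval $I$, $\mathbb W(I)$ is the space of restrictions to $I$, with the quotient norm. We let $\mathbb W_0(I)=\{f\in\mathbb W(I):f(0)=0\}$ if $0\in I$, and $\mathbb W_0(I)=\mathbb W(I)$ otherwise.

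Thus $x_0$ is regular when $s$ has finite energy at $x_0$, and the regular points form an open set. By Plancherel's formula, $\mathbb W=W^\sigma$ when $s$ is a constant $\sigma$. In general, $W^{\sup s}\subset\mathbb W\subset W^{\inf s}$.

To a point $x_0$ we attach $\sigma=s(x_0)$, $\mu=\frac14+\frac12\min(\sigma,1)$, and a number $\rho>0$ such that

$$4\rho<\mu-\tfrac12,\qquad \sigma+\rho<\tfrac32. \tag{2.3}$$

Then $1/2<\mu<\min(\sigma-3\rho,1)$. The letter $N$ denotes a small open interval around $x_0$, on a neighbourhood of which $|s-\sigma|\le\rho/2$. We say that $f$ satisfies (R) at $x_0$ if, for some $N$ and all small $|r|$,

$$\sup_N|\nabla_rf|\le C|r|^{\sigma-\rho-1/2},\qquad\|\nabla_rf\|_{L^2(N)}\le C|r|^{\mu}. \tag{R}$$

We shall use the product rule

$$\Delta_r(\chi f)=\chi\Delta_rf+f\Delta_r\chi+\sum_\pm\nabla_{\pm r}\chi\,\nabla_{\pm r}f. \tag{2.4}$$

Since $\mathbb W\subset W^{1/2}$ and $\sup s<3/2$, it shows that multiplication by $\chi\in C_c^\infty$ is bounded on $\mathbb W$.

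**Lemma 2.2.** *Let $f$ be real with finite energy at $x_0$, and let $\chi\in C_c^\infty(N)$ with $N$ small.*

(i) *We have $\chi f\in\mathbb W\cap W^{\sigma-\rho}$. In particular $f$ satisfies (R).*

(ii) *For every $C^2$ function $\Theta$ on a rectangle containing the graph of $f$ over $N$, we have $\|\chi\,\Theta(\cdot,f(\cdot))\|_{\mathbb W}\le C\|\Theta\|_{C^2}$.*

**Proof.** (i) The last term of (2.4) is $O(r)$, so $\chi f\in W^{1/2}$ for every such $\chi$. Hence that term is in fact $O(r^{3/2})$ in $L^2$, and the claim follows.

(ii) By Taylor's formula, for small $r$,

$$|\Delta_r[\chi\Theta(\cdot,f)]|\le C\|\Theta\|_{C^2}\Big(|\Delta_rf|+r^2+\sum_\pm|\nabla_{\pm r}f|^2\Big)\mathbf 1_N.$$

By (R) and (2.3), $|\nabla_{\pm r}f|^2$ is $O(r^{\sigma+3\rho})$ in $L^2(N)$. ∎

## 3. The operators $P$ and $V$

In this section we work near a fixed point $x_0$.

### 3.1 Freezing the exponent

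Let $\chi_0\in C_c^\infty$ be real, equal to $1$ near $x_0$, with small support. For $0<\delta\le\rho/2$ put

$$\tilde s=\sigma+\max\big(-\delta,\min(\chi_0(s-\sigma),\delta)\big).$$

Once $\delta$ is chosen, we shrink $N$ so that $\tilde s=s$ on $N$. Let $\tilde{\mathcal A}$ and $\tilde{\mathbb W}$ be defined with $\tilde s$ in place of $s$. The norms of $\mathbb W$ and $\tilde{\mathbb W}$ are equivalent on functions supported in a fixed compact subset of $N$.

Let $\mathcal C$ be the circle $|z-\sigma|=\rho$. Write $\oint$ for $\frac1{2\pi i}\int_{\mathcal C}dz$, and let $m_z$ be multiplication by $(z-\tilde s)^{-1}$. For a holomorphic family of multipliers $A_z$, Cauchy's formula gives

$$\Big(\oint m_zA_z\Big)g(x)=A_zg(x)\big|_{z=\tilde s(x)}. \tag{3.1}$$

Define the $\mathbb K$-valued symbol $\gamma_z(\xi)(r)=r^{-z}(2\cos r\xi-2)$, and put

$$\Psi_z=\kappa(z)\gamma_z(D)p_z(D),\qquad\Psi=\oint m_z\Psi_z.$$

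Then $\Psi_zw(x,r)=r^{-z}\Delta_rF_w(x,z)$. The symbol of $\Psi_z$ is $q_z(r\xi)$, where $q_z(y)=\kappa(z)(2\cos y-2)p_z(y)$. By Lemma A.2(i), $\Psi_z$ and $\Psi$ are bounded from $L^2$ to $\mathcal T$.

**Lemma 3.1.** *Assume that $s$ satisfies (R) at $x_0$. Let $k\ge0$ and $G=\partial_z^kF_w$. For $x\in N$ and $r<r_0$, with $N$ and $r_0$ small,*

$$\mathcal A[G(\cdot,s(\cdot))](x,r)=(\partial_z+\ln r)^k\Psi_zw(x,r)\big|_{z=s(x)}+\partial_zG(x,s(x))\,\mathcal As(x,r)+E(x,r).$$

*Here $|E|\le\epsilon\,\|w\|$, where the function $\epsilon(x,r)$ does not depend on $w$ and $r^{-\rho}\epsilon\in L^2(N\times(0,r_0),dx\,dr/r)$.*

**Proof.** We have the identity

$$\begin{aligned}\Delta_r[G(\cdot,s(\cdot))](x)={}&\Delta_rG(x,z)\big|_{z=s(x)}+\partial_zG(x,s(x))\Delta_rs(x)\\&+\sum_\pm\int_{s(x)}^{s(x\pm r)}\big(\partial_zG(x\pm r,z)-\partial_zG(x,s(x))\big)dz.\end{aligned} \tag{3.2}$$

Multiply it by $r^{-s(x)}$. The first term takes the stated form because $\Delta_rG=\partial_z^k(r^z\Psi_zw)$. By (2.1), Cauchy's formula on $\mathcal C$ and (R), the integrand in the last term is at most $Cr^{\sigma-\rho-1/2}\|w\|$. We may therefore take $\epsilon=Cr^{-2\rho-1/2}\sum_\pm|\nabla_{\pm r}s|$. Its norm in $L^2(N)$ is $O(r^{\mu-1/2-2\rho})=O(r^{2\rho})$. ∎

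### 3.2 Study of $V$

For the rest of Section 3, $x_0$ is regular. Then $\chi_0(s-\sigma)\in W^\mu$ by Lemma 2.2. Since $\mu<1$, dominated convergence in the Gagliardo integral gives $\|\tilde s-\sigma\|_{W^\mu}\to0$ as $\delta\to0$. As $W^\mu$ is an algebra,

$$\sup_{z\in\mathcal C}\|m_z-(z-\sigma)^{-1}\|_{W^\mu}\to0\qquad(\delta\to0). \tag{3.3}$$

Recall that elements of $\mathbb C+W^\mu$ act by multiplication on $W^b$ for $|b|\le\mu$.

Call an operator *causal* if, for every $t$, it preserves the property of vanishing on $(-\infty,t)$. The multiplier $\Lambda_z=\kappa(z)(1+iD)^{-z}$ and its inverse are causal, since they are convolutions with distributions supported in $[0,\infty)$. Put

$$V=\oint\Lambda_zm_z,\qquad V'=\oint m_z\Lambda_z^{-1},\qquad\Phi_z=\gamma_z(D)\Lambda_z,\qquad\Phi=\oint m_z\Phi_z.$$

Explicitly,

$$Vg(t)=\int_{-\infty}^t\frac{\kappa(\tilde s(u))}{\Gamma(\tilde s(u))}\,e^{-(t-u)}(t-u)^{\tilde s(u)-1}g(u)\,du.$$

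The operator $V$ maps $W^b$ to $W^{b+\sigma-\rho}$ for $|b|\le\mu$, and $V'$ maps $W^{\sigma-\rho}$ to $W^{-2\rho}$.

**Proposition 3.2.** *For $\delta$ small, $V$ is an isomorphism from $L^2$ onto $\tilde{\mathbb W}$. Both $V$ and $V^{-1}$ are causal, and $\tilde{\mathcal A}V\equiv\Phi$.*

**Proof.** We move the multiplication operators to the left and apply (3.1) in the two variables $z,z'$. With $E_z=\Lambda_\sigma^{-1}\Lambda_z$, this gives

$$\begin{aligned}
\tilde{\mathcal A}V&=\Phi+R_0,&R_0&=\oint\!\!\oint m_{z'}\,[\gamma_{z'}(D)\Lambda_z,\,m_z],\\
V'V&=\mathrm{Id}+R_1,&R_1&=\oint\!\!\oint m_{z'}\,[\Lambda_{z'}^{-1}\Lambda_z,\,m_z],\\
VV'&=\mathrm{Id}+R_2,&R_2&=\Lambda_\sigma\oint\!\!\oint[E_z,\,m_zm_{z'}]\,\Lambda_{z'}^{-1}.
\end{aligned}$$

The symbols inside the commutators have order at most $2\rho$. By Lemma A.1, (2.3) and (3.3), each commutator is HS from $W^{-2\rho}$ to $L^2$ (to $\mathcal T$ for the first), with norm tending to $0$ with $\delta$. Hence $R_0:W^{-2\rho}\to\mathcal T$ is HS. For small $\delta$, the operators $R_1$ on $L^2$ and $R_2$ on $W^{\sigma-\rho}$ have norm less than $1$.

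The first identity and Lemma A.2(i) show that $V:L^2\to\tilde{\mathbb W}$ is bounded. The second shows that $V$ is injective, with the causal left inverse $(\mathrm{Id}+R_1)^{-1}V'$.

Finally, let $f\in\tilde{\mathbb W}\subset W^{\sigma-\rho}$. Then $g=V'(\mathrm{Id}+R_2)^{-1}f$ belongs to $W^{-2\rho}$ and $Vg=f$. Since $\Phi g=\tilde{\mathcal A}f-R_0g\in\mathcal T$, Lemma A.2(ii) gives $g\in L^2$. ∎

### 3.3 Comparison of $P$ and $V$

Fix $\delta$ as in Proposition 3.2. Let $\mathcal H=i\operatorname{sgn}(D)$, so that $\mathcal H^*=-\mathcal H$ and $\mathcal H^2=-\mathrm{Id}$. Put

$$\theta=\tfrac\pi2(\tilde s-1),\qquad U=\cos\theta+\sin\theta\;\mathcal H.$$

The operators $P$, $V$ and $U$ preserve real functions. For $m\in\mathbb C+W^\mu$, the kernel of $[\mathcal H,m]$ is a multiple of $(m(x)-m(y))/(x-y)$, which is square integrable. Therefore

$$UU^*\equiv\mathrm{Id},\qquad U\chi\equiv\chi U\quad\text{for }\chi\in C_c^\infty. \tag{3.4}$$

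**Proposition 3.3.** *For $\chi\in C_c^\infty(N)$, the operator $\chi P$ is bounded from $L^2$ to $\tilde{\mathbb W}$. As operators between these spaces,*

$$\chi P\equiv V\chi U\equiv\chi VU.$$

**Proof.** The operators $\chi P$, $\chi V$ and $V\chi$ are HS from $L^2$ to $L^2$, because their kernels are square integrable. It remains to compare the three operators after applying $\tilde{\mathcal A}$. In the pointwise estimates below we may assume $r<r_0$: for $r\ge r_0$, the terms are bounded by $C\|w\|$ on a bounded set.

Let $f=Pw$ or $f=Vw$. On $N$ we have $|f|\le C\|w\|$ and $|\nabla_{\pm r}f|\le Cr^{\sigma-\rho-1/2}\|w\|$. By (2.4),

$$|\tilde{\mathcal A}(\chi f)-\chi\tilde{\mathcal A}f|\le Cr^{1/2-2\rho}\|w\|\,\mathbf 1_N.$$

So this difference is an HS operator in $w$.

By Lemma A.1, $\Phi m\equiv m\Phi$ for $m\in\mathbb C+W^\mu$. Hence

$$\tilde{\mathcal A}\chi V\equiv\chi\tilde{\mathcal A}V\equiv\chi\Phi\equiv\Phi\chi\equiv\tilde{\mathcal A}V\chi,$$

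which proves $\chi V\equiv V\chi$.

Next apply Lemma 3.1 with $k=0$. Its middle term is bounded by $C|\mathcal As|\,\|w\|$, so it is HS *because $x_0$ is regular*. Thus $\tilde{\mathcal A}\chi P\equiv\chi\Psi$.

Finally, note that

$$p_z(\xi)=(i\xi)^{-z}\Big(\cos\tfrac\pi2(z-1)+i\operatorname{sgn}(\xi)\sin\tfrac\pi2(z-1)\Big).$$

The symbol $\gamma_z(\xi)\big((i\xi)^{-z}-(1+i\xi)^{-z}\big)$ has norm $O(\langle\xi\rangle^{-1})$ in $\mathbb K$. The corresponding multiplier, followed by $\chi$, is therefore HS. By (3.1),

$$\chi\Psi\equiv\chi\big(\cos\theta\;\Phi+\sin\theta\;\Phi\mathcal H\big)\equiv\Phi\chi U\equiv\tilde{\mathcal A}V\chi U.\qquad∎$$

## 4. Wiener integral with respect to mBm

**Theorem 4.1.** *Let $I$ be a compact interval all of whose points are regular. Then the Cameron–Martin space of $B^{(h)}$ on $I$ is $\mathbb W_0(I)$, with an equivalent norm. Smooth functions are dense in it.*

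*Conversely, if the Cameron–Martin space on a compact interval $I$ is contained in $\mathbb W(I)$, then every nonzero interior point of $I$ is regular.*

The results of Section 3 will give the first assertion up to a finite dimensional defect. The next lemma removes the defect.

**Lemma 4.2.** *Let $I'\subset\mathbb R$ and $Z\subset(1/2,3/2)$ be compact intervals, and let $\lambda$ be a continuous linear form on $C^2(I'\times Z)$. Assume that $\lambda(F_w)=0$ whenever $\widehat w\in C_c^\infty(0,\infty)$. Then $\lambda(t^n)=0$ for all $n\ge1$.*

**Proof.** The assumption gives $\lambda\big(\kappa(z)(e^{it\xi}-1)\xi^{-z}\big)=0$ for every $\xi>0$. Hence the entire function

$$\zeta\mapsto\lambda\big(\kappa(z)(e^{ite^\zeta}-1)e^{-\zeta z}\big)$$

vanishes identically. Taking $\zeta=\ln\xi-2\pi ij$ with $j\in\mathbb Z$, we obtain

$$\lambda\big(\kappa(z)\,\xi^{-z}\,(e^{it\xi}-1)\,e^{2\pi ijz}\big)=0.$$

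The length of $Z$ is less than $1$, so trigonometric polynomials of period $1$ are dense in $C^2(Z)$. Approximating $\xi^z/\kappa(z)$ by them gives $\lambda(e^{it\xi}-1)=0$ for all $\xi>0$. It remains to expand in powers of $\xi$. ∎

**Proof of Theorem 4.1.** Cover $I$ by finitely many intervals $N_j$ as in Section 3, with associated operators $V_j$ and $U_j$. Choose $\chi_j,\chi_j'\in C_c^\infty(N_j)$ with $\sum\chi_j=1$ on $I$ and $\chi_j'=1$ on the support of $\chi_j$.

**Step 1: the range of $P$ is closed.** By Proposition 3.3, $P:L^2\to\mathbb W(I)$ is bounded. For $\chi\in C_c^\infty(\mathbb R)$, the same proposition and (3.4) give

$$\chi_jP\chi\equiv V_j\chi_jU_j\chi\equiv V_j\chi_j\chi U_j\equiv\chi_j\chi P.$$

Summing over $j$, we get

$$P\chi\equiv\chi P\quad\text{as operators from }L^2\text{ to }\mathbb W(I). \tag{4.1}$$

Let $\mathsf e:\mathbb W(I)\to\mathbb W$ be a bounded extension operator, and put $R=\sum_j\chi_j'U_j^*V_j^{-1}\chi_j\mathsf e$. On $\mathbb W(I)$,

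$$PR\equiv\sum_j\chi_j'PU_j^*V_j^{-1}\chi_j\mathsf e\equiv\sum_j\chi_j'V_jU_jU_j^*V_j^{-1}\chi_j\mathsf e\equiv\mathrm{Id}.$$

The range of $P$ thus contains a closed subspace of finite codimension, and so it is closed. It is contained in $\mathbb W_0(I)$ because $Pw(0)=0$.

**Step 2: smooth functions are dense.** Every element of $\mathbb W(I)$ has the form $\sum\chi_j'V_jg_j$ with $g_j\in L^2$. Approximate $g_j$ by functions in $C_c^\infty$. For such functions, $V_jg_j\in W^{\sigma+\mu-\rho}\subset W^{\sigma+\rho}$, with the constants attached to $N_j$. The space $W^{\sigma+\rho}$ embeds in $\tilde{\mathbb W}$, and $C_c^\infty$ is dense in it. So smooth functions are dense in $\mathbb W(I)$. By approximation in $C^2$, polynomials without constant term are dense in $\mathbb W_0(I)$.

**Step 3: the range of $P$ is dense.** Let $\ell\in\mathbb W(I)^*$ vanish on the range. Choose a compact neighbourhood $I'$ of $I$ and an interval $Z\supset s(I')$. By Lemma 2.2(ii),

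$$\lambda(\Theta)=\ell\big(\Theta(\cdot,s(\cdot))|_I\big)$$

is continuous on $C^2(I'\times Z)$. Lemma 4.2 and Step 2 show that $\ell$ vanishes on $\mathbb W_0(I)$. Hence $P:\mathcal N_I\to\mathbb W_0(I)$ is bijective, and it is an isomorphism by the open mapping theorem.

**Step 4: the converse.** Let $x_0\ne0$ be interior to $I$. Choose a real $w$ with $\widehat w\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\partial_zF_w(x_0,s(x_0))\ne0$. The function $F_w$ is smooth. By the implicit function theorem, $s(x)=\Theta(x,Pw(x))$ near $x_0$ for a smooth $\Theta$. Since $Pw$ has finite energy at $x_0$, so does $s$, by Lemma 2.2(ii). ∎

We can now answer the question of [16, Section 4.2]. There the Wiener integrands are defined as the completion of the step functions for the norm $\|u\|_h=\|M_hu\|$, where $M_h\mathbf 1_{[0,t]}=e_t$.

**Corollary 4.3.** *Assume that all points of $[0,T]$ are regular. The Wiener integrands on $[0,T]$ are exactly the distributions $u$ supported in $[0,T]$ such that*

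$$|\langle u,\varphi'\rangle|\le C\|\varphi\|_{\mathbb W([0,T])}\quad\text{for all smooth }\varphi\text{ with }\varphi(0)=0.$$

*The best constant $C$ is equivalent to $\|u\|_h$.*

**Proof.** For a step function $u$ we have $\int(M_hu)\,w=\int u\,d(Pw)$. The map $M_h$ identifies the completion with $\mathcal N_{[0,T]}$. By Theorem 4.1, this space is the dual of $\mathbb W_0([0,T])$ for the pairing $\int u\,d\varphi$. Smooth functions are dense in $\mathbb W_0([0,T])$, so the dual is the stated space of distributions. ∎

**Remark 4.4.** Let $h$ be any continuous function. Suppose that $\int B^{(h)}d\nu=0$ for a compactly supported measure $\nu$. Lemma 4.2, applied to $\lambda(\Theta)=\int\Theta(t,s(t))\,d\nu(t)$, shows that $\nu$ is carried by $\{0\}$. So the law of mBm always has full support among continuous paths starting from $0$. Finitely supported $\nu$ give the linear independence proved in [16, Appendix B].

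## 5. The innovation of mBm

In this section all points of $[0,T]$ are regular. Let $\mathcal F_t=\sigma(B^{(h)}(u):0\le u\le t)$, and write $\mathcal N_t$, $\Pi_t$ for $\mathcal N_{[0,t]}$, $\Pi_{[0,t]}$.

**Theorem 5.1.** *There is a Brownian motion $\beta$ on $[0,T]$ whose natural filtration is $(\mathcal F_t)$, and there are deterministic kernels $K(t,\cdot)\in L^2[0,t]$, such that*

$$B^{(h)}(t)=\int_0^tK(t,u)\,d\beta(u),\qquad 0\le t\le T.$$

*The operator $Kg(t)=\int_0^tK(t,u)g(u)du$ is an isomorphism from $L^2[0,T]$ onto $\mathbb W_0([0,T])$. Moreover, $Kg$ vanishes on $[0,t]$ if and only if $g$ does.*

We use the following factorization theorem ([10, Chapter IV]; see also [13]). *If $Q$ is a positive invertible operator on the real space $L^2[a,b]$ and $Q\equiv\mathrm{Id}$, then $Q=(\mathrm{Id}+L)(\mathrm{Id}+L)^*$, where $L$ has a real square integrable kernel $L(t,u)$ vanishing for $u>t$. The inverse of $\mathrm{Id}+L$ has the same form.*

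**Proof.** Let $0<a<b\le T$, with $[a,b]$ contained in one of the intervals $N$ of Section 3. Choose a real $\chi\in C_c^\infty(N\cap(0,\infty))$ equal to $1$ on $[a,b]$. Let $\iota:L^2[a,b]\to L^2$ be extension by zero. Put

$$X=\mathcal N_b\ominus\mathcal N_a,\qquad S=\iota^*V^{-1}\chi P:L^2\to L^2[a,b].$$

By causality and (2.2), $S=S\Pi_b$. By Proposition 3.3, $S\equiv\iota^*U$. Hence $SS^*\equiv\mathrm{Id}$.

**Step 1: $S$ restricts to an isomorphism $S_X:X\to L^2[a,b]$.** Let $w\in X$ and $t\in[a,b]$. The function $\chi Pw$ vanishes on $(-\infty,a]$, and $V$ and $V^{-1}$ are causal. Therefore

$$Sw=0\text{ on }[a,t]\iff Pw=0\text{ on }[0,t]\iff w\perp\mathcal N_t. \tag{5.1}$$

Taking $t=b$ shows that $S_X$ is injective.

Now let $g\in L^2[a,b]$. The function $\chi V\iota g$ belongs to $\mathbb W$ and vanishes on $(-\infty,a]$. By Theorem 4.1, it coincides on $[0,b]$ with $Pw$ for some $w\in\mathcal N_b$. Then $w\in X$ and $\chi Pw=V\iota g$ on $(-\infty,b]$. Hence $Sw=g$.

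**Step 2: $S_XS_X^*\equiv\mathrm{Id}$.** By (3.4), (4.1) and Proposition 3.3, as operators into $\mathbb W([0,a])$,

$$PS^*\equiv PU^*\chi\iota\equiv\chi PU^*\iota\equiv\chi V\iota=0.$$

Theorem 4.1 on $[0,a]$ gives $\|\Pi_aw\|\le C\|Pw\|_{\mathbb W([0,a])}$. Thus $\Pi_aS^*$ is HS, and

$$S_XS_X^*=SS^*-S\Pi_aS^*\equiv\mathrm{Id}.$$

**Step 3: factorization.** Write $S_XS_X^*=(\mathrm{Id}+L)(\mathrm{Id}+L)^*$. Then $O=(\mathrm{Id}+L)^{-1}S_X$ is unitary from $X$ onto $L^2[a,b]$. By (5.1), it maps $\mathcal N_b\ominus\mathcal N_t$ onto $L^2[t,b]$. It therefore maps $\mathcal N_t\ominus\mathcal N_a$ onto $L^2[a,t]$.

**Step 4: the origin.** We claim that $\bigcap_{a>0}\mathcal N_a=\{0\}$. By Theorem 4.1 and (2.2), it suffices to show that functions vanishing near $0$ are dense in $\mathbb W_0([0,T])$. Let $f$ be smooth with $f(0)=0$, and let $\varphi\in C_c^\infty$ equal $1$ near $0$. With $\nu=\sup s<3/2$,

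$$\|f\varphi(n\,\cdot)\|_{W^\nu}\le Cn^{\nu-3/2}\to0.$$

This proves the claim.

**Step 5: conclusion.** Choose $T=a_0>a_1>\cdots\to0$ so that each $[a_{j+1},a_j]$ lies in some $N$. By Step 4, $\mathcal N_T$ is the orthogonal sum of the spaces $\mathcal N_{a_j}\ominus\mathcal N_{a_{j+1}}$. The operators of Step 3 add up to a unitary map $O:\mathcal N_T\to L^2[0,T]$ with $O\mathcal N_t=L^2[0,t]$ for all $t$. Put

$$\beta(t)=\langle\cdot,O^{-1}\mathbf 1_{[0,t]}\rangle,\qquad K(t,\cdot)=Oe_t.$$

Then $\beta$ is a Brownian motion and the representation holds. The processes $\beta$ and $B^{(h)}$ span the same Gaussian space on each $[0,t]$, so their filtrations agree. The assertions on $K=PO^{-1}$ follow from Theorem 4.1 and (2.2). ∎

In particular, $\mathbb E[B^{(h)}(t)\mid\mathcal F_a]=\int_0^aK(t,u)\,d\beta(u)$ for $a\le t$, and every square integrable $(\mathcal F_t)$-martingale is a constant plus an Itô integral with respect to $\beta$.

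**Corollary 5.2.**

(i) *(Strong local nondeterminism.) There is $c>0$ such that, for $t\in(0,T]$ and $0<r\le\min(t,1)$,*

$$\operatorname{Var}\big(B^{(h)}(t)\mid B^{(h)}(u):u\in[0,T],\ |u-t|\ge r\big)\ge c\,r^{2h(t)}.$$

(ii) *(Conditional full support.) For $0\le a<T$, the conditional law of $B^{(h)}|_{[a,T]}$ given $\mathcal F_a$ has full support among continuous paths starting from $B^{(h)}(a)$.*

(iii) *(Girsanov theorem.) Let $A$ be an adapted process whose paths stay in a fixed ball of $\mathbb W_0([0,T])$. Under an equivalent probability, $B^{(h)}-A$ is an mBm with the same function $h$.*

**Proof.** (i) Let $f=\varphi((\cdot-t)/r)$, with $\varphi\in C_c^\infty(-1,1)$ and $\varphi(0)=1$. For $v\in(0,1)$, the function $\Delta_vf$ is bounded by $C\min(1,v/r)^2$. It is supported in a set of measure at most $6r$, within distance $v+r$ of $t$.

By (R), $s$ is Hölder near $[0,T]$. On that set we therefore have $v^{-s(x)}\le Cv^{-s(t)}$ if $v\ge r$, and $v^{-s(x)}\le Cr^{-s(t)}(r/v)^{3/2}$ if $v\le r$. Integration gives

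$$\|f\|_{\mathbb W}^2\le Cr^{1-2s(t)}=Cr^{-2h(t)}.$$

By Theorem 4.1, $f=Pw$ on $[0,T]$ with $\|w\|\le Cr^{-h(t)}$. If $e$ is a linear combination of the $e_u$ with $u\in[0,T]$ and $|u-t|\ge r$, then $1=\int(e_t-e)w\le\|e_t-e\|\,\|w\|$.

(ii) The conditional law is a translate of a centered Gaussian law with Cameron–Martin space $P(\mathcal N_T\ominus\mathcal N_a)$. This space contains all smooth functions vanishing on $[0,a]$. The support of a centered Gaussian law is the closure of its Cameron–Martin space.

(iii) By Theorem 5.1, $g=K^{-1}A$ is adapted and bounded in $L^2[0,T]$. Apply the classical Girsanov theorem to $\beta-\int_0^\cdot g$. ∎

For example, let $h$ be $C^1$ with $h\le1/2$, so that $W^1\subset\mathbb W$ and all points are regular. Taking $A_t=\int_0^tb(B^{(h)}(u))du$ in (iii) gives a weak solution of $dY=b(Y)dt+dB^{(h)}$ for every bounded Borel function $b$.

## 6. Determinism

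### 6.1 A necessary and sufficient condition

**Theorem 6.1.** *Let $h$ be continuous and let $J$ be an open interval. The following are equivalent.*

(a) *$J$ contains no regular point.*

(b) *For every nonempty open interval $J'\subset J$, we have $\mathcal N_{J'}=L^2(\mathbb R)$. Equivalently, $\sigma(B^{(h)}(t):t\in J')=\mathcal G$.*

We first show that two vertical lines of the field $F_w$ determine $w$.

**Lemma 6.2.** *If $F_w(t_1,\cdot)$ and $F_w(t_2,\cdot)$ vanish identically for two distinct nonzero times $t_1,t_2$, then $w=0$.*

**Proof.** Up to a nonvanishing factor, $F_w(t,z)$ equals

$$\int_0^\infty\xi^{-z}\big[(e^{it\xi}-1)\widehat w(\xi)-(e^{-it\xi}-1)\widehat w(-\xi)\big]d\xi.$$

The Mellin transform is injective, so the bracket vanishes almost everywhere for $t=t_1$ and $t=t_2$. This is a linear system for $(\widehat w(\xi),\widehat w(-\xi))$. Its determinant has modulus

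$$8\,\big|\sin\tfrac{t_1\xi}2\,\sin\tfrac{t_2\xi}2\,\sin\tfrac{(t_1-t_2)\xi}2\big|,$$

which is nonzero almost everywhere. ∎

**Proof of Theorem 6.1.** Suppose that $J$ contains a regular point. It then contains an interval $[a,b]$ of regular points with $0\notin[a,b]$. By Theorem 4.1, some $Pw$ vanishes on the left half of $[a,b]$ but not at $b$. By (2.2), (b) fails.

Conversely, suppose that (b) fails. Then $Pw=0$ on some $J'$, for a real $w\ne0$. We shall find a regular point in $J'$.

**Step 1: choice of the point.** By Lemma 6.2 and analyticity in $z$, there is a least $k\ge0$ such that $\partial_z^{k+1}F_w(x,s(x))$ is not identically zero on $J'$. Choose $x_0\in J'$ where it is nonzero, and put $G=\partial_z^kF_w$. Then $G(x,s(x))=0$ on $J'$, and $|\partial_zG|\ge c>0$ near $(x_0,\sigma)$.

**Step 2: $s$ satisfies (R) at $x_0$.** For $x$ near $x_0$ and small $r$, the mean value theorem and Cauchy's formula give

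$$c\,|\nabla_rs(x)|\le|G(x+r,s(x))|=|G(x+r,s(x))-G(x,s(x))|\le C\int_{\mathcal C}|\nabla_rF_w(x,z)|\,|dz|.$$

Now (R) follows from (2.1).

Lemma 3.1 therefore applies to $G$, and its left-hand side is zero. As $|\partial_zG|\ge c$, the point $x_0$ will be regular once we know that

$$(\partial_z+\ln r)^k\Psi_zw\big|_{z=s(x)}\ \text{ is square integrable for }dx\,dr/r,\ x\text{ near }x_0. \tag{6.1}$$

If $k=0$, this holds because $\Psi:L^2\to\mathcal T$ is bounded. If $k\ge1$, we must absorb the logarithms.

**Step 3: a gain of regularity when $k\ge1$.** Take $\delta$ as small as Lemma A.2 requires, and let $\chi\in C_c^\infty(N)$ equal $1$ near $x_0$. Apply Lemma 3.1 to $F_w$ itself. Both $F_w$ and $\partial_zF_w$ vanish on the graph of $s$, so $\Psi w=-E$ on $N\times(0,r_0)$. Hence $r^{-\rho}\chi\Psi w\in\mathcal T$.

For $z\in\mathcal C$, the function $q_z$ is uniformly Hölder of order $1/2$, since $\operatorname{Re}z<3/2$. Writing the commutator in Fourier variables, we get

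$$\big\|[\Psi_z,\chi]w(\cdot,r)\big\|\le Cr^{1/2}\|w\|\int|\widehat\chi(\zeta)|\,|\zeta|^{1/2}d\zeta. \tag{6.2}$$

It follows that $r^{-\rho}\Psi(\chi w)\in\mathcal T$. By Lemma A.2(ii), $\chi w\in W^\rho$. By Lemma A.2(i) and (6.2),

$$r^{-\rho}\chi\Psi_zw=r^{-\rho}\Psi_z(\chi w)-r^{-\rho}[\Psi_z,\chi]w$$

is bounded in $\mathcal T$, uniformly for $z\in\mathcal C$. Cauchy's formula for the derivatives in $z$ now gives (6.1). ∎

**Corollary 6.3.** *Assume that an open interval $J\subset(0,T)$ contains no regular point.*

(i) *For every $a\in J$ we have $\mathcal F_a=\mathcal G$. Strong local nondeterminism and conditional full support fail, and $(\mathcal F_t)_{t\le T}$ is not a Brownian filtration.*

(ii) *The Wiener integrals with respect to $B^{(h)}$ fill the first chaos of the white noise. The inclusion of the step functions, normed by $\|\cdot\|_h$, into the distributions is not continuous.*

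(iii) *If $J=(0,\varepsilon)$, then $B^{(h)}$ is not adapted to the natural filtration of any Brownian motion started at time $0$. In particular it has no Volterra representation.*

**Proof.** Item (i) and the first part of (ii) follow at once from Theorem 6.1. The function $\mathbf 1_{[0,T]}$ is a $\|\cdot\|_h$-limit of combinations of the $\mathbf 1_{[0,u]}$ with $u\in J$, $u<a$. These all vanish on $(a,T)$, which proves the second part of (ii). In (iii), Blumenthal's law would make $\bigcap_{a>0}\mathcal F_a=\mathcal G$ trivial. ∎

**Remark 6.4.** Consider the price process $\exp B^{(h)}$ with proportional transaction costs. When $[0,T]$ is regular, Corollary 5.2(ii) and [11] give consistent price systems for arbitrarily small costs. In the situation of Corollary 6.3, the variable $B^{(h)}(T)-B^{(h)}(a)$ is known at time $a$, and it is a nondegenerate Gaussian variable by Remark 4.4. Buying at time $a$ when it is large enough is an arbitrage, whatever the cost.

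### 6.2 Higher dimension

For a multifractional field on $\mathbb R^d$ with $d\ge2$, the order $h+d/2$ always exceeds $1$. Determinism then occurs for Lipschitz functions $h$ with any range of values.

**Theorem 6.5.** *Let $d\ge2$ and*

$$B^{(h)}(x)=\int_{\mathbb R^d}\frac{e^{ix\cdot\xi}-1}{|\xi|^{h(x)+d/2}}\,\widetilde W(d\xi).$$

*Assume that $h$ is Lipschitz on a ball $J$, and that there is no ball in $J$ on which $h$ has Sobolev regularity $W^{1+\varepsilon}$ for some $\varepsilon>0$. Then $B^{(h)}|_J$ determines the whole white noise.*

**Proof.** Put $F_w(x,H)=\int(e^{ix\cdot\xi}-1)|\xi|^{-H-d/2}\widehat w(\xi)d\xi$. Suppose that $F_w(x,h(x))=0$ on $J$ for a real $w\ne0$.

Assume first that $F_w(x,\cdot)$ vanishes identically for all $x\in J$. By Mellin inversion, for almost every $\varrho>0$,

$$\int_{S^{d-1}}(e^{i\varrho x\cdot\omega}-1)\,\widehat w(\varrho\omega)\,d\omega=0$$

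on a countable dense subset of $J$. By analyticity, this holds for all $x\in\mathbb R^d$. The measure $\widehat w(\varrho\omega)d\omega$ on the sphere then has constant Fourier transform, so it is zero. This contradicts $w\neq0$.

We may therefore choose $x_0$ and $G=\partial_H^kF_w$ as in Step 1 above. Let $0<\nu<h(x_0)$, and let $\mathcal C$ be a small circle around $h(x_0)$. For $H\in\mathcal C$ and small $y\in\mathbb R^d$, the argument for (2.1) gives

$$|\nabla_yF_w(\cdot,H)|\le C|y|^\nu,\qquad\|\Delta_yF_w(\cdot,H)\|_{L^2(N)}\le C|y|^{1+\nu}.$$

The second bound uses $\operatorname{Re}H+d/2\ge1+\nu$.

Now apply (3.2) with the increment $y$. Its last term is $O(|y|^{1+\nu})$ because $h$ is Lipschitz. Hence $\|\Delta_yh\|_{L^2(N)}\le C|y|^{1+\nu}$. So $h\in W^{1+\varepsilon}$ near $x_0$ for every $\varepsilon<\nu$, a contradiction. ∎

## 7. Examples

### 7.1 Functions of class $C^1$

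**Proposition 7.1.**

(i) *All points are regular if $h$ is $C^1$ and $h\le1/2$, or if $h$ is $C^{3/2}$.*

(ii) *For a residual set of $h$ in $C^1([0,T];(0,1))$, no point $x\in(0,T)$ with $h(x)>1/2$ is regular.*

**Proof.** (i) In the first case, $h\in W^1_{\rm loc}$ and $s\le1$. In the second, $|\Delta_rh|\le Cr^{3/2}$ locally and $s<3/2$.

(ii) Let $I$ be an interval with rational endpoints, let $b>1$ be rational, and let $n\in\mathbb N$. The set $\{h:\|h\|_{W^b(I)}\le n\}$ is closed in $C^1$. It has empty interior, because $C^1\not\subset W^b(I)$. If $x$ is regular and $h(x)>1/2$, then $h$ belongs to one of these sets, by Lemma 2.2(i) with $\rho$ small. ∎

The same Baire argument shows that the hypothesis of Theorem 6.5 holds for generic $C^1$ functions in every dimension $d\ge2$. Strong local nondeterminism is therefore false for multifractional fields under a Lipschitz assumption alone.

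### 7.2 Lacunary series

A compactly supported element of $W^b$ has a Fourier transform that is $O(|\xi|^{-b})$. For the function (1.2) and a nonzero $\chi\ge0$ in $C_c^\infty$, the quantity $|\widehat{\chi h}(2^n)|$ is of exact order $n^{-2}2^{-n}$. So $h$ belongs to no $W^b$ with $b>1$ on any interval. Since $h>1/2$, it has no regular point, and Corollary 6.3(iii) applies.

Now take

$$h(t)=H+a\sum_{n\ge1}2^{-n\alpha}\sin(2^nt),\qquad 0<\alpha<2,$$

with $a\neq0$ small. Then $|\Delta_rh|\le Cr^\alpha$, and $h$ belongs to no $W^b$ with $b>\alpha$ on any interval. Hence the filtration is Brownian if $\alpha>\sup h+1/2$, and the process is deterministic if $\alpha<\inf h+1/2$. The choice $H=0.6$, $\alpha=0.9$ gives a deterministic mBm whose Hurst function is Hölder of order greater than $\sup h$.

## 8. Conclusion and future work

Condition (1.1) separates two behaviours of harmonizable mBm. When it holds throughout $[0,T]$, the process has an innovation, and martingale methods become available alongside the white noise calculus. When it fails throughout an interval, the process is perfectly predictable from that interval.

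Two questions are not settled here. The first is the structure of the filtration when the non-regular points form a nonempty nowhere dense set. The second is the exact threshold in dimension $d\ge2$. We expect it to be Sobolev regularity of order $h+d/2$, but Theorem 6.5 gives only a sufficient condition for determinism.

## Appendix A. Two lemmas on Fourier multipliers

The constants $\sigma,\mu,\rho$ are those of Section 2.2. A symbol $p$, with values in $\mathbb C$ or $\mathbb K$, has *order $\alpha$* if $|p(\xi)|\le C\langle\xi\rangle^\alpha$ and

$$|p(\xi)-p(\eta)|\le C\langle\xi\rangle^{\alpha-\mu}|\xi-\eta|^\mu\quad\text{for }|\xi-\eta|\le\langle\xi\rangle/2.$$

Orders add under multiplication, and $(1+i\xi)^z$ has order $\operatorname{Re}z$.

For $z\in\mathcal C$, the symbol $\gamma_z$ also has order $\operatorname{Re}z$. Indeed, $|1-\cos r\xi|\le2\min(1,r\langle\xi\rangle)^2$. For $|\xi-\eta|\le\langle\xi\rangle/2$, writing the difference of cosines as a product of sines gives

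$$|\cos r\xi-\cos r\eta|\le C(r|\xi-\eta|)^\mu\min(1,r\langle\xi\rangle)^{2-\mu}.$$

The required integrals in $r$ converge because $\mu<\operatorname{Re}z<2$.

**Lemma A.1.** *Let $p$ have order $\alpha\ge0$, and let $b\ge0$ with $\alpha+b<\mu-1/2$. For $m\in W^\mu$, the commutator $[p(D),m]$ is HS from $W^{-b}$ to $L^2$ (to $\mathcal T$ if $p$ is $\mathbb K$-valued). Its HS norm is at most $C\|m\|_{W^\mu}$.*

**Proof.** The square of the HS norm is a constant times

$$\int|\widehat m(\zeta)|^2\int|p(\xi)-p(\xi-\zeta)|^2\,\langle\xi-\zeta\rangle^{2b}\,d\xi\,d\zeta.$$

The region $\langle\xi\rangle\ge2|\zeta|$ contributes to the inner integral at most

$$C|\zeta|^{2\mu}\int\langle\xi\rangle^{2\alpha+2b-2\mu}d\xi\le C|\zeta|^{2\mu}.$$

The complementary region contributes at most $C\langle\zeta\rangle^{2\alpha+2b+1}\le C\langle\zeta\rangle^{2\mu}$. ∎

**Lemma A.2.** *Let $A_z$ be either $\Psi_z$ or $\Phi_z$, let $A=\oint m_zA_z$, and let $\eta\in\{0,\rho\}$.*

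(i) *The operator $r^{-\eta}A_z$ is bounded from $W^\eta$ to $\mathcal T$, uniformly for $z\in\mathcal C$.*

(ii) *If $\delta$ is small enough, $g\in W^{-2\rho}$ and $r^{-\eta}Ag\in\mathcal T$, then $g\in W^\eta$.*

*No regularity of $\tilde s$ is needed.*

**Proof.** In both cases the symbol $a_z(\xi,r)$ satisfies

$$|a_z|\le C\min\big(r\langle\xi\rangle,(r\langle\xi\rangle)^{-1}\big)^{1/2},\qquad|a_\sigma|\ge c\quad\text{for }1\le r|\xi|\le2.$$

Item (i) follows from Plancherel's formula.

For (ii), let $\omega_n(r)=\min(r^{-\eta},nr^{2\rho})$. Then $\omega_n(r)\le\omega_n(r')\max(r/r',r'/r)^{1/4}$ for all $r,r'$. Put

$$Q_n=\big\|\omega_n(1/\langle\xi\rangle)\,\widehat g\,\big\|,$$

which is finite because $g\in W^{-2\rho}$. By Plancherel's formula, with constants independent of $n$,

$$\|\omega_nA_zg\|_{\mathcal T}\le CQ_n,\qquad Q_n\le C\|\omega_nA_\sigma g\|_{\mathcal T}+C\|g\|_{W^{-2\rho}}.$$

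Now $A_\sigma=A-\oint\big(m_z-(z-\sigma)^{-1}\big)A_z$, and $|m_z-(z-\sigma)^{-1}|\le2\delta/\rho^2$. Therefore

$$Q_n\le C\|r^{-\eta}Ag\|_{\mathcal T}+C\|g\|_{W^{-2\rho}}+C\delta\,Q_n.$$

For small $\delta$ the last term is absorbed. Letting $n\to\infty$ gives $g\in W^\eta$. ∎
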